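\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{defn}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\thres}{\alpha_\circ}

\begin{document}

\title{Asynchronous Communication:\\ A Short Proof of the Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword is sent over a discrete memoryless channel at a random time in
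an exponentially long window, and rate is measured against the expected
reaction delay of a sequential decoder. Tchamkerten, Chandar, and Wornell
bounded the capacity of this model from above and below. Their upper bound
rests on a long argument involving the blowing-up lemma, image sizes, and a
genie-aided list decoder.

A short proof of the same bound is given for all discrete memoryless
channels. The sequential decoder is reduced to two fixed-length tests, and
nothing beyond Chebyshev's inequality and a count of types is needed to
analyze them. Short proofs are also given for the lower bound, for the
capacity of channels with infinite synchronization threshold, and for the
suboptimality of training at high rates.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that listens to a bursty source spends almost
all of its time observing noise. It must not mistake this noise for a
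message, and it must react quickly when a message does come. In the model
of Tchamkerten, Chandar, and Wornell \cite{TCW09}, a codeword of length $n$
starts at a time drawn uniformly from a window of size $e^{\alpha n}$. Rate
is the message size divided by the expected time the decoder takes to
react. The problem is to find the largest exponent $\alpha(R)$ compatible
with reliable communication at rate $R$.

The value at rate zero, called the synchronization threshold, was found in
\cite{CTW08,TCW09}. For positive rates, general upper and lower bounds were
established in \cite{TCW13}, where they are used to show that training is
suboptimal near the synchronous capacity.

The upper bound \cite[Theorem~3]{TCW13} is the hard part of that work, and
we know of no proof other than the original one. That proof strengthens an
expurgation theorem for synchronous codes by means of image sizes and the
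blowing-up lemma. It then builds disjoint sets of typical outputs and
analyzes a maximum likelihood list decoder aided by a genie. A separate
argument, based on conditional type classes and superblocks, handles the
event that the codeword is missed.

When rate is measured per codeword symbol and the delay need only be small
with high probability, capacity is known
\cite{CTT13,Pol13}, as are second-order terms \cite{Pol13,LT17}. These
results do not yield the bound of \cite{TCW13}, because an expected delay
is sensitive to events of exponentially small probability. Miss and
false-alarm exponents for a slotted model are studied in
\cite{WCCW11,WM14}.

The contents of this paper are as follows. All four theorems are due to
\cite{TCW13}; our contribution is to the proofs, which use no result of
that paper.
\begin{itemize}
\item \emph{Capacity upper bound, Theorem~\ref{upper}.} This is the main
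result. It is proved in full, for finite and infinite threshold, in
Section~\ref{pfupper}. The proof rests on two finite-length estimates,
each established in a few lines.
\item \emph{Capacity lower bounds, Theorems~\ref{lower} and~\ref{infin}.}
One random coding lemma gives both the general lower bound and the exact
capacity when the threshold is infinite.
\item \emph{Suboptimality of training, Theorem~\ref{train} and
Corollary~\ref{subopt}.} The converse for training-based schemes follows
from the same estimates and a union bound.
\end{itemize}

The first estimate comes from inserting a string at a random position in
pure noise and recording the probability that the decoder promptly declares
a given message. This turns the sequential decoder into a block decoder, to
which Wolfowitz's strong converse argument \cite{Wol57} applies directly.
Expurgation for small error probability and list decoding become
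unnecessary. The second estimate is a variance computation. It shows that
the overlap between the output distribution of a codeword and the noise
distribution is at most a constant times the sum of the delay and the
blocklength, divided by the window size.

Several ingredients are borrowed. From \cite{TCW13} we keep the truncation
of codewords near the expected delay, the restriction to two fixed
compositions, the bound on early stopping, and the idea that a decoder
which survives a long stretch of noise must sometimes overlook the
codeword. Comparison with an auxiliary channel is the meta-converse method
of \cite{PPV10}. Polyanskiy \cite{Pol13} applied it, with pure noise as the
auxiliary channel, to the rate per codeword symbol, and the view of message
and location as one enlarged message appears in \cite{CTT13}. Our coding
scheme is a variant of the two-stage schemes of \cite{TCW13}, with
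likelihood ratio thresholds as in \cite{Sha57,LT17}.

Section~\ref{notation} fixes notation and Section~\ref{model} recalls the
model. The results are stated in Section~\ref{results} and proved in
Section~\ref{analysis}. Section~\ref{conclusion} concludes.

\section{Notation and Preliminaries}\label{notation}

The alphabets $\cX$ and $\cY$ are finite and logarithms are natural. We
write $\cP^\cX$ and $\cP^\cY$ for the sets of distributions on them, and
$\cP^{\cY|\cX}$ for the set of channels. Channels act on words
memorylessly. For a channel $W$ and a function $f:\cY^d\to[0,1]$, let
\[
W(f|x^d)\defeq\sum_{y^d}W(y^d|x^d)f(y^d).
\]
Sets are identified with their indicator functions. A distribution on $\cY$
is also regarded as a channel that ignores its input, and $x^d$ is then
dropped from the notation. We write $W\ll V$ if $W(y|x)=0$ whenever
$V(y|x)=0$.

Conditional divergence is
\[
D(W\|V|P)\defeq\sum_xP(x)\,D\bigl(W(\cdot|x)\|V(\cdot|x)\bigr).
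\]
An input distribution $P$ and a channel $Q$ induce the output distribution
$(PQ)_\cY$ and the mutual information $I(PQ)$. For $V\in\cP^\cY$,
\begin{equation}\label{golden}
D(Q\|V|P)=I(PQ)+D((PQ)_\cY\|V).
\end{equation}

The type of a word is its empirical distribution. Words of a given length
$d\le n$ over $\cX$ have at most $(n+1)^{|\cX|}$ types. Apart from this
count, the upper bound uses only the following standard fact.

\begin{fact}[Change of measure]\label{com}
Fix channels $W\ll V$. For all $n$ large enough, the following holds for
every word $x^d$ with $d\le n$ and every $f:\cY^d\to[0,1]$. If $x^d$ has
type $P$ and $W(f|x^d)\ge n^{-1/4}$, then
\[
V(f|x^d)\ge\exp\bigl(-dD(W\|V|P)-2n^{3/4}\bigr).
\]
\end{fact}
\begin{IEEEproof}
Under $W(\cdot|x^d)$, the variable $\ln[W(Y^d|x^d)/V(Y^d|x^d)]$ is a sum of
$d$ independent bounded terms and has mean $dD(W\|V|P)$. By Chebyshev's
inequality it exceeds $\theta\defeq dD(W\|V|P)+n^{3/4}$ with probability
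$O(n^{-1/2})$. Summing over the outputs where it does not, we get
$V(f|x^d)\ge e^{-\theta}(n^{-1/4}-O(n^{-1/2}))$.
\end{IEEEproof}

Let $Q_\star\in\cP^\cY$ be the noise distribution, introduced in the next
section. The \emph{overlap} of a distribution $U$ on $\cY^n$ with noise is
\[
\beta(U)\defeq\sum_{y^n}\min\{U(y^n),Q_\star(y^n)\}.
\]
With $\cB=\{y^n:U(y^n)>Q_\star(y^n)\}$, we have
\begin{equation}\label{test}
\beta(U)=Q_\star(\cB)+U(\cB^{\mathrm c}).
\end{equation}
The next fact is needed only for the lower bounds.

\begin{fact}\label{types}
If $x^n$ has type $P$ and $V$ is a channel, then
$\beta(V(\cdot|x^n))\le(n+1)^{|\cX||\cY|}e^{-n\gamma}$, where
\[
\gamma=\min_{W\in\cP^{\cY|\cX}}\max\{D(W\|V|P),D(W\|Q_\star|P)\}.
\]
\end{fact}
\begin{IEEEproof}
There are at most $(n+1)^{|\cX||\cY|}$ conditional types $W$ given $x^n$.
The outputs of conditional type $W$ have probability at most
$e^{-nD(W\|V|P)}$ under $V$, and at most $e^{-nD(W\|Q_\star|P)}$ under
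$Q_\star$ \cite[Lemmas~1.2.2 and~1.2.6]{CK}.
\end{IEEEproof}

\section{Model and Performance Criterion}\label{model}

The model is that of \cite{TCW13}. The channel $Q$ has synchronous capacity
$C>0$, and every output can be produced by some input. A symbol
$\star\in\cX$ represents silence, and $Q_\star\defeq Q(\cdot|\star)$. The
\emph{synchronization threshold}
\[
\thres\defeq\max_xD(Q(\cdot|x)\|Q_\star)
\]
is finite exactly when $Q_\star$ is strictly positive.

A code has $M\ge2$ codewords $c^n(1),\dots,c^n(M)$. Transmission starts at
a time $\nu$ that is uniform on $\{1,\dots,A\}$ and independent of the
message. The channel input is the codeword at times $\nu,\dots,\nu+n-1$,
and is $\star$ at all other times. The decoder observes $Y_1,Y_2,\dots$,
stops at a stopping time $\tau\le A+n-1$, and declares a message $\phi$
based on what it has seen. It may use an independent random seed.

We write $\pr_{m,t}$ for probability given message $m$ and $\nu=t$, and set
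$\pr_m\defeq\frac1A\sum_t\pr_{m,t}$. Under $\pr_\star$, all outputs are
i.i.d.\ $Q_\star$, and $\nu$ is uniform and independent of them. The error
probability and the delay of the code are
\[
\eps\defeq\max_m\pr_m(\phi\ne m),\qquad
\Delta\defeq\max_m\ex_m(\tau-\nu)^+.
\]

\begin{defn}[Asynchronous Capacity]
An $(R,\alpha)$ coding scheme is a sequence of codes, indexed by $n$, with
\[
\frac{\ln A}{n}\to\alpha,\qquad
\liminf_{n\to\infty}\frac{\ln M}{\Delta}\ge R,\qquad \eps\to0.
\]
The pair $(R,\alpha)$ is then called achievable. The capacity $\alpha(R)$
is the supremum of such $\alpha$.
\end{defn}

The dependence of $A$, $M$, $\Delta$, and $\eps$ on $n$ is left implicit.
By a diagonal argument, limits of achievable pairs are achievable. A
supremum or maximum over the empty set is taken to be zero.

\section{Main Results}\label{results}

\subsection{General Bounds on Asynchronous Capacity}

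For $P\in\cP^\cX$, define
\[
\alpha_2(P)\defeq\min_{W\in\cP^{\cY|\cX}}
\max\{D(W\|Q|P),D(W\|Q_\star|P)\}.
\]

\begin{thm}[Upper Bound, {\cite[Theorem~3]{TCW13}}]\label{upper}
Let $R>0$. If $\thres<\infty$, then
\[
\alpha(R)\le\max_{\cS}\min\{\alpha_1,\alpha_2(P_2)\},
\]
where
\[
\alpha_1\defeq\delta\bigl(I(P_1Q)-R+D((P_1Q)_\cY\|Q_\star)\bigr),
\]
and where $\cS$ is the set of all
$(P_1,P_2,P_1',\delta)\in(\cP^\cX)^3\times[0,1]$ such that
\[
I(P_1Q)\ge R,\qquad P_2=\delta P_1+(1-\delta)P_1'.
\]
If $\thres=\infty$, then $\alpha(R)\le\max_{P}\alpha_2(P)$.
\end{thm}

Here $\delta$ is the fraction of the codeword that the decoder can afford
to wait for. This prefix, of type $P_1$, must identify both the message and
its approximate location, which leads to $\alpha_1$. The whole codeword, of
type $P_2$, is available to prevent a miss, which leads to $\alpha_2$.

\begin{thm}[Lower Bound, {\cite[Theorem~2]{TCW13}}]\label{lower}
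For $R\in(0,C]$ we have $\alpha(R)\ge\alpha_-(R)$, where
\[
\alpha_-(R)\defeq\max_{P:I(PQ)\ge R}\,\min_{V\in\cP^\cY}
\max\{D(V\|(PQ)_\cY),D(V\|Q_\star)\}.
\]
\end{thm}

\begin{thm}[Infinite Threshold, {\cite[Theorem~4]{TCW13}}]\label{infin}
If $\thres=\infty$, then $\alpha(R)=\max_P\alpha_2(P)$ for all
$R\in(0,C]$.
\end{thm}

\subsection{Training-Based Schemes}

We state the definition in the sliding-window form used in
\cite[Lemma~1]{TCW13}.

\begin{defn}[Training-Based Scheme]
A coding scheme is training-based if there is an $\eta\in[0,1]$ such that,
for all large $n$ and with $l=\lfloor\eta n\rfloor$,
\begin{enumerate}
\item all codewords have the same first $l$ symbols;
\item $\tau=\min\{s:T_s=1\}$, where $T_s\in\{0,1\}$ depends only on the
seed and on the outputs at times $s-n+1,\dots,s-n+l$, and $T_{A+n-1}=1$.
\end{enumerate}
Capacity restricted to these schemes is denoted by $\alpha^{\mathrm T}(R)$.
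\end{defn}

\begin{thm}[Training Converse, {\cite[Theorem~6]{TCW13}}]\label{train}
Suppose $\thres<\infty$ and let $\mu\defeq-\ln\min_yQ_\star(y)$. For
$R\in(0,C]$,
\[
\alpha^{\mathrm T}(R)\le\mu(1-R/C).
\]
\end{thm}

\begin{cor}[Suboptimality of Training]\label{subopt}
Suppose $\thres<\infty$ and $Q_\star$ is not the capacity-achieving output
distribution. Then $\alpha^{\mathrm T}(R)<\alpha(R)$ for all $R\le C$ close
enough to $C$.
\end{cor}
\begin{IEEEproof}
No $V$ equals both $Q_\star$ and the capacity-achieving output
distribution, so $\alpha(R)\ge\alpha_-(C)>0$ by Theorem~\ref{lower}. The
bound of Theorem~\ref{train} vanishes as $R\to C$.
\end{IEEEproof}

The remaining results of \cite{TCW13}, such as the Gaussian extension, the
lower bound for training-based schemes, and the expurgation theorem, are
neither used nor reproved here.

\section{Analysis}\label{analysis}

\subsection{Proof of Theorem~\ref{upper}}\label{pfupper}

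We prove two claims, which hold for every code, and then take limits. Both
use the fact that the decoder rarely stops early:
\begin{equation}\label{early}
\pr_m(\tau<\nu)=\pr_\star(\tau<\nu)\le2\eps.
\end{equation}
Indeed, on $\{\tau<\nu\}$ the decoder has seen only noise. This gives the
equality, and also
$\pr_\star(\tau<\nu,\phi\ne m)=\pr_m(\tau<\nu,\phi\ne m)\le\eps$. Adding
these bounds for $m=1$ and $m=2$ gives the inequality.

The first claim extracts a block decoder from the sequential one. The
number $g_m(y^d)$ should be read as the probability of declaring $m$ on
observing $y^d$.

\begin{claim}\label{block}
Let $L\ge1$ be an integer and let $d=\min\{L,n\}$. There are functions
$g_1,\dots,g_M:\cY^d\to[0,1]$ such that
\begin{gather}
\sum_mg_m\le1,\qquad \sum_mQ_\star(g_m)\le\frac LA,\label{gsmall}\\
Q(g_m|c^d(m))\ge1-3\eps-\frac\Delta L\quad\text{for all }m.\label{glarge}
\end{gather}
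\end{claim}

The second claim says that a short delay forces each codeword to be easy to
tell from noise.

\begin{claim}\label{overlap}
If $\eps\le1/12$ and $A\ge6$, then for all $m$,
\[
\beta\bigl(Q(\cdot|c^n(m))\bigr)\le\frac{64\Delta+32n}{A}.
\]
\end{claim}

\begin{IEEEproof}[Proof of Claim~\ref{block}]
Draw $\nu$ uniformly, set $Y_\nu^{\nu+d-1}=y^d$, let all other outputs be
i.i.d.\ noise, and run the decoder. Define $g_m(y^d)$ as the probability of
\[
\cG_m\defeq\{\phi=m,\ \nu\le\tau<\nu+L\}
\]
in this experiment. These events are disjoint, so $\sum_mg_m\le1$.

If $y^d$ is itself drawn as noise, the experiment has law $\pr_\star$.
Then $\nu$ is independent of $\tau$, so
\[
\sum_mQ_\star(g_m)=\pr_\star(\nu\le\tau<\nu+L)\le L/A.
\]

If $y^d$ is drawn from $Q(\cdot|c^d(m))$, the experiment agrees with
$\pr_m$ up to time $\nu+L-1$, and later outputs do not affect $\cG_m$.
Hence $Q(g_m|c^d(m))=\pr_m(\cG_m)$. The event $\cG_m$ fails only if
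$\phi\ne m$, or $\tau<\nu$, or $\tau-\nu\ge L$. These have probability at
most $\eps$, $2\eps$, and $\Delta/L$, the last two by \eqref{early} and
Markov's inequality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim~\ref{overlap}]
Write $U=Q(\cdot|c^n(m))$. Let $k=\lfloor A/3\rfloor$, so that $k\ge A/4$,
and let $\cF=\{\tau>2k\}$. Under $\pr_\star$, the time $\nu$ is independent
of $\tau$ and exceeds $2k$ with probability at least $1/3$. Thus
\eqref{early} gives $\pr_\star(\cF^{\mathrm c})\le6\eps\le1/2$. If
$\nu\le k$ and $\cF$ occurs, the delay exceeds $k$. Therefore
\begin{equation}\label{delay}
4\Delta\ge\sum_{t=1}^k\pr_{m,t}(\cF).
\end{equation}

Choose $h:\cY^n\to[0,1]$ with $hQ_\star=\min\{U,Q_\star\}$, and set
\[
H_t\defeq h(Y_t^{t+n-1}),\qquad Z\defeq\sum_{t=1}^kH_t.
\]
The laws $\pr_{m,t}$ and $\pr_\star$ differ only in the distribution of the
block $Y_t^{t+n-1}$, and $U\ge hQ_\star$. Hence
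$\pr_{m,t}(\cF)\ge\ex_\star[H_t\one_\cF]$.

Under $\pr_\star$, the sum $Z$ has mean $z\defeq k\beta(U)$. Its variance
is at most $2nz$, because $H_t$ and $H_u$ are independent when
$|t-u|\ge n$, and have covariance at most $\ex_\star H_t=\beta(U)$
otherwise. So \eqref{delay} gives
\begin{align*}
4\Delta\ge\ex_\star[Z\one_\cF]
&\ge z\,\pr_\star(\cF)-\ex_\star|Z-z|\\
&\ge z/2-\sqrt{2nz}\ \ge\ z/4-2n.
\end{align*}
Thus $z\le16\Delta+8n$, and $\beta(U)=z/k\le4z/A$.
\end{IEEEproof}

We now deduce the theorem. Its bounds are nonnegative, so it suffices to
consider an $(R,\alpha)$ coding scheme with $R>0$ and $\alpha>0$.

\subsubsection{Choice of parameters}
Once $\eps<1/2$ the codewords are distinct, so $\ln M\le n\ln|\cX|$. Since
$R>0$, it follows that $\Delta=O(n)$. For large $n$, apply
Claim~\ref{block} with
\[
L=\left\lfloor\frac{\Delta}{1-3\eps-n^{-1/4}}\right\rfloor+1=\Delta+o(n).
\]
Then the right-hand side of \eqref{glarge} is at least $n^{-1/4}$, and
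$\ln M\ge Rd-o(n)$.

There is a set $\cM$ of at least $M/(n+1)^{2|\cX|}$ messages whose
codewords have a common type over the first $d$ symbols and a common type
over all $n$ symbols. Pass to a subsequence along which these two types
converge, to $P_1$ and $P_2$ respectively, and $d/n\to\delta$. A prefix
cannot contain a symbol more often than the whole word does, so
$P_2\ge\delta P_1$. Hence $P_2=\delta P_1+(1-\delta)P_1'$ for some
$P_1'\in\cP^\cX$. Moreover,
\begin{equation}\label{size}
\ln|\cM|\ge n\delta R-o(n).
\end{equation}

\subsubsection{The miss constraint}
We show that $\alpha\le\alpha_2(P_2)$. We may assume that the support of
each $Q(\cdot|x)$ meets that of $Q_\star$. Otherwise $\thres=\infty$ and
$\alpha_2$ is infinite at a point mass, so there is nothing to prove.

Take any $W$ for which
\[
\gamma\defeq\max\{D(W\|Q|P_2),D(W\|Q_\star|P_2)\}
\]
is finite. Rows with $P_2(x)=0$ do not affect $\gamma$, so we can choose
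them to make $W\ll Q$ and $W\ll Q_\star$.

Pick $m\in\cM$, let $U=Q(\cdot|c^n(m))$, and let $\cB$ be as in
\eqref{test}. One of $\cB$ and $\cB^{\mathrm c}$ has probability at least
$1/2$ under $W(\cdot|c^n(m))$. Apply Fact~\ref{com} to that set, with
$V=Q_\star$ in the first case and $V=Q$ in the second. Together with
Claim~\ref{overlap}, this gives
\[
e^{-n\gamma-o(n)}\le Q_\star(\cB)+U(\cB^{\mathrm c})
=\beta(U)\le e^{-n\alpha+o(n)}.
\]
So $\alpha\le\gamma$, and minimizing over $W$ gives
$\alpha\le\alpha_2(P_2)$. This settles the case $\thres=\infty$.

\subsubsection{The false-alarm and rate constraints}
Suppose $\thres<\infty$. For any strictly positive $V\in\cP^\cY$, apply
Fact~\ref{com} with $W=Q$ to each $g_m$, $m\in\cM$. By \eqref{size},
\begin{equation}\label{master}
\sum_{m}V(g_m)\ge\exp\Bigl(n\delta\bigl[R-D(Q\|V|P_1)\bigr]-o(n)\Bigr).
\end{equation}

For $V=Q_\star$, the left-hand side is at most $L/A=e^{-n\alpha+o(n)}$ by
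\eqref{gsmall}. Using \eqref{golden}, we get
\[
\alpha\le\delta\bigl[D(Q\|Q_\star|P_1)-R\bigr]=\alpha_1.
\]
In particular, $\delta>0$.

For every $V$, the left-hand side of \eqref{master} is at most one, again
by \eqref{gsmall}. Since $\delta>0$, this gives $R\le D(Q\|V|P_1)$. Letting
$V\to(P_1Q)_\cY$ in \eqref{golden} yields $R\le I(P_1Q)$.

Thus $(P_1,P_2,P_1',\delta)\in\cS$ and
$\alpha\le\min\{\alpha_1,\alpha_2(P_2)\}$.\hfill\IEEEQEDclosed

\subsection{Proofs of Theorems~\ref{lower} and~\ref{infin}}

Both theorems follow from the next lemma.

\begin{lem}\label{random}
For each $n$, let $A$, $M\ge4$, and $d\le n$ be positive integers. Let
$X^n$ be a random word and $Y^n$ its output through $Q$, and let $U$ denote
the law of $Y^n$ and of its prefixes. Suppose that $A\beta(U)\to0$ and that
\begin{equation}\label{match}
Q(Y^d|X^d)>n^2M\bigl[U(Y^d)+AQ_\star(Y^d)\bigr]
\end{equation}
holds with probability tending to one. Then there are codes for window size
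$A$ with at least $M/2$ messages, $\eps\to0$, and $\Delta\le d+o(n)$.
\end{lem}
\begin{IEEEproof}
Draw $M$ codewords independently with the law of $X^n$. A message
\emph{matches} at a given time if its first $d$ symbols and the last $d$
outputs satisfy \eqref{match}. An \emph{alarm} occurs if the last $n$
outputs lie in the set $\cB$ of \eqref{test}. The decoder stops at the
first match, or $n$ steps after the first alarm, or at time $A+n-1$,
whichever comes first. It declares a matching message if there is one, and
an arbitrary message otherwise.

Call a run \emph{bad} if one of the following occurs. Probabilities are
averaged over the codebook.
\begin{enumerate}
\item There is an alarm before time $\nu$. This has probability at most
$AQ_\star(\cB)\le A\beta(U)$.
\item There is a match before time $\nu$. Noise matches a given word at a
given time with probability at most $1/(n^2MA)$, so the total is at most
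$1/n^2$.
\item An unsent message matches at a time in $[\nu,\nu+d-1]$. Its codeword
is independent of the outputs, and $\ex\,Q(y^d|X^d)=U(y^d)$. By Markov's
inequality, the total is at most $dM/(n^2M)\le1/n$.
\item The sent message does not match at time $\nu+d-1$. This has vanishing
probability by assumption.
\end{enumerate}
In a run that is not bad, the decoder is correct and stops by time
$\nu+d-1$.

Call a run a \emph{miss} if there is no alarm at time $\nu+n-1$. This has
probability $U(\cB^{\mathrm c})\le\beta(U)$. Without a miss we have
$\tau<\nu+2n$, so in every run
\[
(\tau-\nu)^+\le d+2n\,\one_{\text{bad}}+A\,\one_{\text{miss}}.
\]
For a given codebook, let
$\kappa_m\defeq\pr_m(\text{bad})+A\,\pr_m(\text{miss})$. Message $m$ has
error probability at most $\kappa_m$ and expected delay at most
$d+2n\kappa_m$. The average of $\kappa_m$ over messages and codebooks tends
to zero. Choose a codebook that does no worse than average, and keep the
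half of the messages with the smallest $\kappa_m$. The decoder is
unchanged, except that discarded messages are relabeled arbitrarily.
\end{IEEEproof}

The case $\alpha=0$ is covered by the synchronous coding theorem. Below we
therefore take $\alpha>0$ and $A=\lceil e^{n\alpha}\rceil$.

\begin{IEEEproof}[Proof of Theorem~\ref{lower}]
Fix $P$, a rate $0<R<I(PQ)$, and
\[
\alpha<\min_V\max\{D(V\|(PQ)_\cY),D(V\|Q_\star)\}.
\]
Let $X^n$ be i.i.d.\ $P$, with $d=n$ and $M=\lceil e^{nR}\rceil$.
Fact~\ref{types}, applied to a constant word and the channel with all rows
equal to $(PQ)_\cY$, gives $A\beta(U)\to0$.

The choice $V=(PQ)_\cY$ shows that $\alpha<D((PQ)_\cY\|Q_\star)$. By the
law of large numbers and \eqref{golden}, in probability,
\begin{align*}
\frac1n\ln\frac{Q(Y^n|X^n)}{U(Y^n)}&\to I(PQ)>R,\\
\frac1n\ln\frac{Q(Y^n|X^n)}{Q_\star(Y^n)}&\to D(Q\|Q_\star|P)>R+\alpha,
\end{align*}
where the second limit may be infinite. So \eqref{match} holds with
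probability tending to one, and $(R,\alpha)$ is achievable by
Lemma~\ref{random}. Now let $R\uparrow I(PQ)$ and optimize over $\alpha$
and $P$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{infin}]
The converse is part of Theorem~\ref{upper}. For achievability, fix $P_2$,
an exponent $\alpha<\alpha_2(P_2)$, and a rate $0<R<C$. Choose a strictly
positive $P$ with $I(PQ)>R$, and $\delta\in(0,1/2)$ with
$\alpha<(1-2\delta)\alpha_2(P_2)$. Let $d=\lfloor\delta n\rfloor$ and
$M=\lceil e^{dR}\rceil$. Let $X^d$ be i.i.d.\ $P$, and follow it by a fixed
suffix that contains each $x$ at least $(1-2\delta)nP_2(x)$ times. Such a
suffix exists for large $n$.

Since $\thres=\infty$ and $P$ is strictly positive, $Q_\star(Y^d)=0$ with
probability tending to one. So does \eqref{match} hold, by the law of large
numbers and $I(PQ)>R$. Discarding the first $d$ outputs can only increase
the overlap. Fact~\ref{types}, applied to the suffix, therefore gives
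\[
\beta(U)\le(n+1)^{|\cX||\cY|}e^{-(1-2\delta)n\alpha_2(P_2)}=o(1/A).
\]
By Lemma~\ref{random}, $(R,\alpha)$ is achievable. Now let $R\uparrow C$
and optimize over $\alpha$ and $P_2$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{train}}

Consider a training-based $(R,\alpha)$ scheme with $R,\alpha>0$, and keep
the notation of Section~\ref{pfupper}. We show that $\alpha\le\mu\eta$ and
$\eta\le1-R/C$.

Let $t\le s<t+L$. The event $\cE_s\defeq\{\tau>s-L,\ T_s=1\}$ contains
$\{\tau=s\}$. It is determined by the seed, the outputs before time $t$,
and at most $l$ other outputs. Each of the latter has likelihood ratio at
most $e^\mu$ with respect to noise. Hence
\[
\pr_{m,t}(\tau=s)\le e^{\mu l}\,\pr_\star(\cE_s)
\le e^{\mu l}\,\pr_\star(s-L<\tau\le s).
\]
Each $s$ is paired with at most $L$ values of $t$, and the last
probabilities sum over $s$ to at most $L$. Therefore
\[
n^{-1/4}\le\pr_m(\cG_m)\le L^2e^{\mu l}/A,
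\]
which gives $\alpha\le\mu\eta$.

Next, let $V$ be the capacity-achieving output distribution. It satisfies
$D(Q(\cdot|x)\|V)\le C$ for all $x$ \cite[Theorem~4.5.1]{Gal68}, so
$Q\ll V$. Average each $g_m$ over the outputs of the common preamble. This
gives functions $g_m'$ of the remaining $(d-l)^+$ outputs. They still sum
to at most one, and $g_m'$ has mean at least $n^{-1/4}$ when $m$ is sent.
By Fact~\ref{com},
\[
1\ge\sum_mV(g_m')\ge Me^{-(d-l)^+C-o(n)}.
\]
With \eqref{size}, this yields $\delta R\le(\delta-\eta)^+C$. Since
$0<\delta\le1$, we conclude that $R/C\le1-\eta/\delta\le1-\eta$.
\hfill\IEEEQEDclosed

\section{Concluding Remarks}\label{conclusion}

The sequential nature of the decoder enters the upper bound only through
\eqref{early} and Claims~\ref{block} and~\ref{overlap}. The rest is
fixed-length hypothesis testing.

The proof also indicates where the bound may be improved. The argument for
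Claim~\ref{overlap} applies unchanged to the output distribution
$U=\frac1M\sum_mQ(\cdot|c^n(m))$ of the whole codebook, once \eqref{delay}
is averaged over $m$. Every coding scheme of positive rate thus satisfies
$A\beta(U)=O(n)$, which matches the condition $A\beta(U)\to0$ of
Lemma~\ref{random} up to a subexponential factor. Theorem~\ref{upper} uses
only the overlap of a single codeword, and Theorem~\ref{lower} only that of
an i.i.d.\ ensemble. Finding the smallest overlap of a reliable codebook of
given rate is a natural step toward closing the gap between them.

\end{document}
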